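\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}

\title{Deconstructing flavor arbitrarily}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a flavor deconstruction, fermions of one family can sit on different sites if the strongly coupled sector that breaks the gauge symmetry also cancels its anomalies. The known examples rely on the deconstruction of a semisimple group. We solve the problem for every deconstruction of $SU(3)\times SU(2)\times U(1)$, with any number of sites and any distribution of the fermions. We give necessary and sufficient conditions for fundamental $SU(N)$ hyper-quarks to cancel all local and global anomalies, and for their hadrons to be free of exotic fractional charges. When these hold, the charges can be chosen so that the Standard Model vacuum is a global minimum of the leading-order potential. With at most three hyper-color factors, every distribution of the Standard Model fermions can be completed by adding only hyper-quarks and at most one sterile neutrino. For two hypercharge sites, seven hyper-flavors always suffice for anomaly cancellation, and this number is optimal. An explicit seven-flavor model isolates the third-family $\mathbf{10}$ and allows only the top Yukawa coupling.
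\end{abstract}

\section{Introduction}

The flavor hierarchies of the Standard Model (SM) may reflect a gauge symmetry that distinguishes the families at high energies. In a flavor deconstruction, factors of the SM gauge group are replaced by several copies, or sites, which break to their diagonal subgroup~\cite{PS3,DI,TriY,DecY}. The distribution of the fermions among the sites fixes the accidental flavor symmetry. Anomaly cancellation normally keeps each family together, whereas the data suggest treating its members differently. For example, large neutrino mixing favors universal lepton doublets, and the quark sector favors a special third-family doublet~\cite{U2,Anarchy}.

Fuentes-Mart\'in and Lizana~\cite{FML}, building on~\cite{FMS}, showed that families can be split if the breaking is due to a confining hyper-color sector whose fermions carry the compensating anomaly. Their two mechanisms apply when the deconstructed group is semisimple, or is embedded in a semisimple deconstruction, and their color deconstructions need additional spectator fermions. They set aside deconstructed $U(1)$ factors in general, for which these mechanisms do not suffice, and they leave multiple-factor deconstructions open. The closest later work that we know is Lizana's model~\cite{Lizana}, which gauges a subgroup of a deconstructed $SU(2)_L\times SU(2)_R$ and inherits its anomaly cancellation.

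Related results exist outside deconstruction. Chung~\cite{Chung} cancels the anomaly of one particular $U(1)$ against hyper-fermions. Podo and Revello~\cite{PR} solve the anomaly equations of a confining sector with a chiral $U(1)$ under which the SM fermions are neutral. Anomalies can also be canceled by unconfined fermions with rational charges~\cite{BDS}, or by Wess--Zumino terms in an effective theory~\cite{DF,PreskillEFT,Skiba}. These works do not determine which anomalies a QCD-like sector can absorb while leaving the SM unbroken.

In this article we answer that question for all deconstructions of the SM group. There are exactly three obstructions: a mixed gravitational anomaly, the cubic color anomalies modulo $N$, and the Witten anomalies when $N$ is even (Theorem~\ref{th:main}). We also determine when fractionally charged hyper-hadrons are unavoidable, which happens only for even $N$ (Theorem~\ref{th:charges}). One sterile neutrino and a product hyper-color group remove all the obstructions. The statements about anomalies and charges are exact. Those about the vacuum assume QCD-like chiral symmetry breaking and refer to the potential at leading order in the weak gauge couplings.

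Section~\ref{sec:idea} introduces the mechanism in a toy model and derives a criterion for vacuum alignment. Section~\ref{sec:SM} proves the general results and then gives minimal models for deconstructed hypercharge. Section~\ref{sec:concl} contains our conclusions.

\section{General idea}\label{sec:idea}

\subsection{Toy model}

Take a $U(1)$ theory with one Dirac fermion $\psi$ of unit charge. Extend the group to $U(1)_0\times U(1)_1$, with $\psi_L$ on site 1 and $\psi_R$ on site 0. We write the charges of a field as a linear form $q=Y_0F_0+Y_1F_1$ in two formal variables. The gravitational and cubic anomalies are then the polynomials $\gamma=\sum q$ and $P=\sum q^3$, where right-handed fields count with a minus sign. Here $\gamma=F_1-F_0\equiv x$ and $P=F_1^3-F_0^3$.

Hyper-quarks in the fundamental of $SU(N)$ cannot cancel $\gamma$. Their contribution to it is proportional to the $SU(N)^2U(1)$ anomaly, which must vanish by itself (see also~\cite{PR}). We therefore add a sterile fermion with $q=-x$, which leaves
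\begin{equation}
\gamma=0,\qquad P=F_1^3-F_0^3-x^3=3\,x\,F_0F_1 .
\end{equation}
Now add two hyper-flavors, with $(q_L,q_R)=(v+\frac a2,v-\frac a2)$ and $(v'-\frac a2,v'+\frac a2)$. Their axial charges are opposite, so there is no $SU(N)^2U(1)$ anomaly. Their contribution to $P$ is
\begin{equation}\label{eq:toy}
3N\,a\,(v+v')(v-v') .
\end{equation}
All anomalies cancel for $a=-x/N$, $v+v'=F_1$ and $v-v'=F_0$. Since $a\propto x$, flavor-diagonal condensates preserve exactly the diagonal $U(1)$. At low energies the neutral hyper-pion shifts under the broken symmetry, and its analogue of the $\pi^0\gamma\gamma$ coupling supplies the Wess--Zumino term.

The useful feature of \eqref{eq:toy} is that it is a product of three independently adjustable linear forms. This turns the cubic anomaly equations into a linear problem.

\subsection{General deconstructions}

Consider
\begin{equation}
G=\prod_{c=0}^{r_3}SU(3)_c\times\prod_{w=0}^{r_2}SU(2)_w\times\prod_{m=0}^{r}U(1)_m ,
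\end{equation}
with diagonal subgroup $H=SU(3)\times SU(2)\times U(1)_Y$. The label $s$ stands for a color site $c$ or a weak site $w$, and $\bar s$ is the \emph{reference site} ($c=0$ or $w=0$) of the same type. Abelian charges are rational, and we write
\begin{equation}
q=\sum_m Y_mF_m=Yy+\sum_{m\ge1}Y_mx_m,\qquad y=F_0,\quad x_m=F_m-F_0 ,
\end{equation}
where $Y=\sum_mY_m$ is the hypercharge. Restriction to $H$ sets all $x_m=0$. For a representation of $G$ we define
\begin{equation}\label{eq:data}
\kappa_c=\sum\mathcal A_c,\quad \tau_s=\sum T_s,\quad \mu_s=\sum T_s\,q,\quad \gamma=\sum d\,q,\quad P=\sum d\,q^3 .
\end{equation}
The sums run over irreducible components of dimension $d$. The cubic coefficient $\mathcal A_c$ and the Dynkin index $T_s$ equal one for the fundamental and include multiplicities from the other factors. A superscript $Y$ denotes the coefficient of $y$ in a linear form.

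A set of left-handed fermions is anomaly-free if and only if $\kappa_c$, $\mu_s$, $\gamma$ and $P$ vanish and every $\tau_w$ is even. The last condition removes the Witten anomalies~\cite{WittenSU2}, which are the only global ones.\footnote{This follows as in~\cite{GEM,DGL}. For a product $K$ of $SU(n)$ and $U(1)$ factors, the homology of $BK$ is torsion-free and lies in even degrees. Only $H_4(BK;\Z_2)$ then contributes to $\Omega_5^{\rm Spin}(BK)$ in the Atiyah--Hirzebruch spectral sequence, with differentials dual to $Sq^2$. Since $Sq^2c_2=c_3$, and $Sq^2u=u^2$ in degree two, the $Sq^2$-cohomology in degree four is spanned by the classes $c_2$ of the $SU(2)$ factors.}

The \emph{elementary sector} $\Psi$ is any set of left-handed fermions, neutral under hyper-color, that is anomaly-free under $H$. Symbols in \eqref{eq:data} without an argument refer to $\Psi$. The main example is a \emph{placement}, in which each SM multiplet $q,u^c,d^c,\ell,e^c$ of each family is assigned independently to a color, a weak and a hypercharge site. If $n_q,\dots,n_e$ count the multiplets on the site in question, then
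\begin{equation}\label{eq:placement}
\kappa_c=2n_q-n_u-n_d,\qquad \tau_w=3n_q+n_\ell,\qquad
\gamma=\sum_m(n_q-2n_u+n_d-n_\ell+n_e)_m\,F_m .
\end{equation}

A \emph{hyper-sector} consists of $\zeta_L\sim(\mathbf N,\cL)$ and $\zeta_R\sim(\mathbf N,\cR)$ under $SU(N)\times G$, with $N\ge3$. We require $\cL$ and $\cR$ to be equivalent under $H$, so that the condensate can preserve $H$. The number of flavors is $N_f=\dim\cL$. Write $\Delta X=X(\cL)-X(\cR)$. The hyper-sector is a \emph{completion} of $\Psi$ if all anomalies cancel:
\begin{equation}\label{eq:acc}
\Delta\gamma=0,\qquad X+N\Delta X=0\ \ \text{for }X=\kappa_c,\mu_s,\gamma,P,\qquad \tau_w+N\Delta\tau_w\in2\Z .
\end{equation}
The first equation is the $SU(N)^2U(1)$ condition.

We use two building blocks, each with $\Delta\gamma=0$ and at most four flavors.

\paragraph{Links.} These are the hyper-quarks of the toy models of~\cite{FML}. One chirality lies on site $s\ne\bar s$ and the other on $\bar s$. Both have the same charge $q$, and both are fundamentals ($\eta=1$) or antifundamentals ($\eta=-1$). Set $\epsilon=1$ if the left-handed field is on $s$, and $\epsilon=-1$ otherwise. Then
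\begin{equation}\label{eq:link}
\Delta\kappa_s=\epsilon\eta\ \ (\text{color only}),\qquad \Delta\tau_s=\epsilon,\qquad \Delta\mu_s=\epsilon q,\qquad \Delta P=0 ,
\end{equation}
with opposite contributions on $\bar s$.

\paragraph{Axial pairs.} Let $a$ be a linear form in the $x_m$. The first multiplet is a singlet ($d=1$) or a fundamental of a reference site $\bar s$ ($d=2,3$), with charges $q_{L,R}=v\pm a/(2d)$. The second is a singlet with charges $v'\mp a/2$. The only nonzero contributions are
\begin{equation}\label{eq:pair}
\Delta\mu_{\bar s}=\frac ad\ \ (d>1),\qquad
\Delta P=3a\,(v^2-v'^2)+\frac{a^3}{4}\Big(\frac1{d^2}-1\Big).
\end{equation}

\subsection{Effective chiral description}\label{sec:chiral}

Anomaly cancellation does not guarantee that the SM survives, because axial gauge interactions can turn the condensate towards a direction that breaks $H$. We assume the usual chiral symmetry breaking, with Goldstone matrix $\Sigma\in SU(N_f)$. At leading order, gauge-boson exchange generates the potential~\cite{Peskin,PreskillAlign}
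\begin{equation}\label{eq:V}
V(\Sigma)=c_0\sum_A\big\|T^A_L\Sigma-\Sigma\,T^A_R\big\|^2+\text{const},\qquad \|M\|^2={\rm Tr}\,M^\dagger M ,
\end{equation}
where $c_0>0$ by Witten's inequality~\cite{WittenIneq}. The generators include the gauge couplings and refer to canonically normalized fields. We call a completion \emph{aligned} if $V$ has a global minimum whose unbroken subalgebra of $G$ is exactly that of $H$.

Split $\Sigma$ into blocks $\Sigma_{ij}$ between the left-handed multiplet $i$ and the right-handed multiplet $j$. On each block, \eqref{eq:V} is $c_0$ times the quadratic form of a coupling-weighted Casimir operator. Let $\lambda_{ij}$ be its lowest eigenvalue. We may choose an orthonormal basis of gauge fields that contains the SM ones, and dropping the others can only lower the form. Hence
\begin{equation}\label{eq:SMcas}
\lambda_{ij}\ \ge\ \min\big(g_3^2C_3+g_2^2C_2\big)+g_Y^2(Y_i-Y_j)^2 ,
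\end{equation}
where $C_{3,2}$ are the SM Casimirs on the block.

For our multiplets the identity matrix is a lowest eigenvector of each diagonal block. For a link the block is irreducible under $G$, and $\lambda_{ii}=(g_s^2+g_{\bar s}^2)C_F$, with $C_F$ the fundamental Casimir. If both chiralities lie on the same site, the block is a singlet plus possibly an adjoint, and the singlet gives $\lambda_{ii}=|q_L-q_R|^2$. Here $|q|^2=\sum_mg_m^2Y_m^2$, or the corresponding positive form if there is kinetic mixing. In both cases $\lambda_{ii}$ is independent of the hypercharge.

Define the \emph{excess} of a cycle $i_1\to\dots\to i_n\to i_{n+1}=i_1$ of $n\geq2$ distinct multiplets as $\sum_k(\lambda_{i_ki_{k+1}}-\lambda_{i_ki_k})$. The next lemma adapts the standard optimality criterion for transportation problems, cyclical monotonicity~\cite{Villani}.

\begin{lemma}\label{lem:align}
If no cycle has negative excess, $\Sigma=1$ is a global minimum of $V$. At every global minimum, each $\Sigma_{ii}$ lies in its lowest eigenspace, and $\Sigma_{ij}=0$ for $i\neq j$ unless $i\to j$ belongs to a cycle of zero excess.
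\end{lemma}

\begin{proof}
Let $p_{ij}=\|\Sigma_{ij}\|^2$. Unitarity gives $\sum_jp_{ij}=\sum_jp_{ji}=d_i$, so
\begin{equation}\label{eq:flow}
V(\Sigma)-V(1)\ \ge\ c_0\sum_{i\ne j}(\lambda_{ij}-\lambda_{ii})\,p_{ij},
\end{equation}
with equality only if every block lies in its lowest eigenspace. The off-diagonal $p_{ij}$ form a non-negative flow that is conserved at each vertex. Such a flow is a positive combination of cycles: follow positive entries until a vertex repeats, subtract the largest possible multiple of that cycle, and iterate. The sum in \eqref{eq:flow} is the same combination of the excesses, which proves both claims.
\end{proof}

\section{Deconstructing the Standard Model}\label{sec:SM}

\subsection{Multiple-factor deconstructions}

\begin{theorem}\label{th:main}
Fix $N\ge3$. An elementary sector $\Psi$ has an $SU(N)$ completion if and only if
\begin{itemize}
\item[(i)] $\gamma=0$;
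\item[(ii)] $N$ divides $\kappa_c$ for every color site;
\item[(iii)] $N$ is odd, or $\tau_w$ is even for every weak site.
\end{itemize}
In that case, for any given gauge couplings, it has an aligned completion with $N_f$ bounded independently of $N$. For a placement, with or without sterile neutrinos, one can take
\begin{equation}\label{eq:Nf}
N_f\le 12\,r_3+8\,r_2+r(r+3)+7 .
\end{equation}
\end{theorem}

\begin{proof}
Necessity is immediate from \eqref{eq:acc}, since $\Delta\kappa_c$ and $\Delta\tau_w$ are integers. For sufficiency we cancel the anomalies in three steps.

Let $\hat\mu$ be the sum of the $\mu_s$ over all color sites, or over all weak sites. Both sums have no $y$ term, because $\Psi$ is anomaly-free under $H$. Fix $\Lambda>0$ larger than $\lambda_{ii}$ for all links and for the two axial pairs with $a=-d\hat\mu/N$, $d=3,2$. Call two hypercharges \emph{separated} if $g_Y^2(Y_i-Y_j)^2>\Lambda$. We will keep all multiplets pairwise separated, with $\lambda_{ii}<\Lambda$.

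\emph{Step 1: non-reference sites.} For each $s\neq\bar s$ choose an integer $t_s$ with
\begin{equation}\label{eq:t}
t_c\equiv\kappa_c/N,\qquad Nt_w\equiv\tau_w \pmod 2 .
\end{equation}
By (ii) and (iii) we may take $t_s\in\{0,1\}$. Let $L$ be the least integer with the parity of $t_s$ that is at least $3$, $|t_s|$ and, for color, $|\kappa_s|/N$. Introduce $L$ links with
\begin{equation}\label{eq:step1}
\sum_i\epsilon_i=t_s,\qquad \sum_i\epsilon_i\eta_i=-\frac{\kappa_s}{N}\ \ (\text{color only}),\qquad N\sum_i\epsilon_iq_i=-\mu_s .
\end{equation}
The signs exist because $\epsilon_i$ and $\epsilon_i\eta_i$ can be chosen independently. By \eqref{eq:link}, all anomalies of site $s$ now cancel.

The hypercharges of these links can be shifted by any integers $n_i$ with $\sum\epsilon_in_i=0$. For $L\ge3$, no $n_i$ and no difference $n_i-n_j$ vanishes identically on this hyperplane. It therefore contains an integer vector with distinct nonzero entries. A large multiple of this vector separates the links from each other and from all multiplets chosen before.

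\emph{Step 2: reference sites.} The links have moved the anomalies of the other sites to $\bar s$. Its cubic anomaly is now $\sum_c\kappa_c=0$, and its Witten anomaly is $\sum_w\tau_w\equiv0$. Its mixed anomaly is $\hat\mu$. By \eqref{eq:pair}, one axial pair with $d=3$ and one with $d=2$, each with $a=-d\hat\mu/N$, cancel these mixed anomalies. Their hypercharges are free, and we choose them separated.

\emph{Step 3: abelian anomalies.} By (i), only a cubic form $P'$ remains. It vanishes at $x=0$, since this holds for $\Psi$ and for every block. Sorting its monomials by the highest $x_m$ that they contain gives $P'=\sum_{m=1}^rx_mQ_m$, with $Q_m$ a quadratic form in $y,x_1,\dots,x_m$. The variables $F_0,\dots,F_m$ span the same space, so
\begin{equation}
P'=\sum_{m=1}^r\sum_{n=0}^m x_m\,F_n\,\ell_{mn}
\end{equation}
for some rational linear forms $\ell_{mn}$. This sum is unchanged by
\[
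\ell_{m0}\to\ell_{m0}+u\sum_{n=1}^mF_n,\qquad \ell_{mn}\to\ell_{mn}-uF_0\quad(n\ge1).
\]
The shift changes $\ell^Y_{m0}$ by $mu$ and the other $\ell^Y_{mn}$ by $-u$, so we may assume that every $\ell_{mn}^Y\ne0$.

For each $(m,n)$, pick hypercharges $Y,Y'$ with $Y^2\ne Y'^2$ and add a singlet pair with
\begin{equation}\label{eq:step3}
v-v'=(Y-Y')F_n,\qquad v+v'=(Y+Y')\frac{\ell_{mn}}{\ell^Y_{mn}},\qquad
a=-\frac{\ell^Y_{mn}\,x_m}{3N(Y^2-Y'^2)} .
\end{equation}
Its two multiplets have hypercharges $Y$ and $Y'$, and $N\Delta P=-x_mF_n\ell_{mn}$. These pairs cancel $P'$ and affect nothing else. We take $Y$ and $Y'$ separated from each other and from all earlier multiplets, with $|Y^2-Y'^2|$ so large that $|a|^2<\Lambda$.

\emph{Vacuum.} By \eqref{eq:SMcas}, $\lambda_{ij}>\Lambda>\lambda_{ii}$ for all $i\ne j$. Every cycle has positive excess, so $\Sigma=1$ is a global minimum by Lemma~\ref{lem:align}. There the links identify each site $s$ with $\bar s$, and the axial charges in \eqref{eq:step3} span all the $x_m$. The unbroken algebra is therefore that of $H$.

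\emph{Counting.} Step 2 uses at most seven flavors and Step 3 uses $r(r+3)$. In Step 1, $L$ is bounded in terms of $\Psi$ alone. For a placement $|\kappa_c|\le6$, so $L\le4$ whenever $|t_s|\le3$. This gives \eqref{eq:Nf}.
\end{proof}

The proof also identifies all the minima. They are block diagonal, and the blocks of the axial pairs are phases. If only hypercharge is deconstructed, every minimum therefore has exactly the SM gauge algebra. Otherwise, the relative orientation of links on the same site is a flat direction of \eqref{eq:V}. To lift it, transpose or conjugate the link blocks so that they transform as $\mathcal U_i\to h_s\,\mathcal U_i\,h_{\bar s}^\dagger$. Four-hyper-quark operators allow the invariant term $\xi\sum\|\mathcal U_i-\mathcal U_j\|^2$, summed over links on the same site. For any $\xi>0$, however small, only the minima with $\mathcal U_i=\mathcal U_j$ survive, and these are gauge equivalent to phases.

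Two variations are useful. First, if $N_f$ is too large for chiral symmetry breaking at the given $N$, each block can be given its own copy of $SU(N)$, with at most four flavors. The proof is unchanged. Second, singlet pairs with any prescribed $a$ can be added in Step 2, since Step 3 absorbs their anomaly. Any abelian spurion needed for a Yukawa coupling or a sterile-neutrino mass can thus be realized as a bilinear condensate.

\subsection{Charges of the hyper-hadrons}

Define the \emph{defect} of an SM representation with triality $\theta$ and isospin $j$ as $Y+\theta/3+j$ modulo one. It is additive, and it vanishes on all SM fields, which expresses their $\Z_6$ invariance~\cite{Tong}. We call a representation \emph{standard} if its defect vanishes. For color singlets this means integer electric charge. A completion is standard if all hyper-color singlets are standard. If they are not, while the elementary fields are, the lightest non-standard state is a stable particle with exotic fractional charge. Integer hyper-baryon charges were noted for particular models in~\cite{FML,Lizana}.

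The relevant anomaly coefficients are
\begin{equation}
\rho_c=\mu_c^Y+\tfrac13\kappa_c,\qquad \sigma_w=2\mu_w^Y .
\end{equation}
For a placement, $\rho_c=n_q-n_u$ and $\sigma_w=n_q-n_\ell$. The last congruence in the following lemma is the known relation between the Witten and mixed anomalies~\cite{DL}.

\begin{lemma}\label{lem:int}
In a standard representation of $G$, the numbers $\gamma^Y$, $\rho_c$ and $\sigma_w$ are integers, and $\kappa_c\equiv\tau_c$, $\sigma_w\equiv\tau_w \pmod 2$.
\end{lemma}

\begin{proof}
The claims hold for $\mathbf 3_{-1/3}$, $\bar{\mathbf 3}_{1/3}$ and $\mathbf 2_{1/2}$ on any site, and for singlets of integer hypercharge. They are preserved by sums and differences. They are also preserved by tensor products, because $X(R\otimes R')=Xd'+dX'$ for $X=\kappa,\tau,\gamma^Y$, while
\[
\mu^Y(R\otimes R')=\mu^Yd'+d\mu'^Y+\tau\gamma'^Y+\gamma^Y\tau' .
\]
Finally, each irreducible representation of the semisimple part of $G$ is an integer polynomial in the fundamentals and antifundamentals, with the same central character in every monomial. The listed representations therefore generate all standard ones.
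\end{proof}

\begin{theorem}\label{th:charges}
Let $\Psi$ be standard and satisfy (i)--(iii). It has a standard $SU(N)$ completion if and only if there are integers $k$ and $t_s$ such that, on all non-reference sites,
\begin{equation}\label{eq:cong}
kt_c\equiv-\rho_c\ \ ({\rm mod}\ N),\qquad t_c\equiv\kappa_c/N\ \ ({\rm mod}\ 2),\qquad (2k+N)\,t_w\equiv-\sigma_w\ \ ({\rm mod}\ 2N).
\end{equation}
This completion can be chosen aligned. For odd $N$ a solution always exists, and the bounds on $N_f$ in Theorem~\ref{th:main} still hold.
\end{theorem}

\begin{proof}
Mesons are standard only if all hyper-quarks have the same defect $z$, and baryons only if $z=k/N$ for an integer $k$. These two conditions also suffice, since a hyper-color singlet has a net hyper-quark number divisible by $N$.

Suppose a standard completion exists, and set $t_s=\Delta\tau_s$. Subtracting $z$ from every hypercharge makes $\cL$ and $\cR$ standard. Lemma~\ref{lem:int} then gives
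\[
\Delta\rho_c\in zt_c+\Z,\qquad \Delta\kappa_c\equiv t_c\ \ ({\rm mod}\ 2),\qquad \Delta\sigma_w\in(2z+1)t_w+2\Z .
\]
Inserting these in \eqref{eq:acc} yields \eqref{eq:cong}.

Conversely, take a solution of \eqref{eq:cong}. It satisfies \eqref{eq:t}, because $\sigma_w\equiv\tau_w$ modulo two. Repeat the proof of Theorem~\ref{th:main} with hypercharges in $z+\Z$ for singlets, $z+\frac12+\Z$ for doublets and $z-\frac\eta3+\Z$ for triplets and antitriplets. Steps 2 and 3, and the integer shifts in Step 1, are compatible with this restriction. It remains to solve $N\sum\epsilon_iY_i=-\mu_s^Y$ in \eqref{eq:step1}. The left-hand side ranges over $kt_c+\kappa_c/3+N\Z$ on a color site, and over $(k+N/2)t_w+N\Z$ on a weak site. By \eqref{eq:cong}, these sets contain $-\mu_s^Y$.

For odd $N$, a solution of \eqref{eq:cong} is
\begin{equation}
k=\frac{N+1}2,\qquad t_c=\kappa_c-2\rho_c,\qquad t_w=-\sigma_w ,
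\end{equation}
where we use that $N$ divides $\kappa_c$. The $t_s$ do not depend on $N$. For a placement they are $t_c=n_u-n_d$ and $t_w=n_\ell-n_q$, so $|t_s|\le3$.
\end{proof}

The $SU(2)_L$ model of~\cite{FML} has $\sigma_w=2$ on the light site and even $N$. It corresponds to $t_w=-1$ and $k=1+N/2$. For even $N$, however, \eqref{eq:cong} can fail. Deconstruct only color, and put one $q$ and two $u^c$ on site 1, so that $\kappa_1=0$ and $\rho_1=-1$. Completions exist for every $N$. But $t_1$ must be even, so for even $N$ all of them contain stable fractionally charged states.

The obstructions of Theorem~\ref{th:main} can be removed without elementary fermions charged under the SM.

\begin{corollary}
For any given gauge couplings, every placement has an aligned, standard completion with at most three hyper-color factors. The only new elementary fermion is one sterile neutrino, needed only if $\gamma\ne0$. If all $\kappa_c$ vanish, as in every electroweak deconstruction, a single $SU(N)$ with any odd $N\ge3$ suffices. The ranks can be taken arbitrarily large with bounded numbers of flavors.
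\end{corollary}

\begin{proof}
If $\gamma\neq0$, add a singlet with $q=-\gamma$. Its hypercharge is zero, and (i) now holds. If all $\kappa_c$ vanish, apply Theorem~\ref{th:charges} with odd $N$.

Otherwise, for each $c\ne0$ take $|\kappa_c|$ links with $\epsilon\eta=-{\rm sgn}\,\kappa_c$ and standard, separated hypercharges. Put them in the fundamental of $SU(M+1)$, with $M\ge3$. Put the same links, with their chiralities exchanged, in the fundamental of $SU(M)$. Both sectors are free of hyper-color anomalies, and both potentials are minimized at $\Sigma=1$ by Lemma~\ref{lem:align}. Their combined $G$ anomaly is that of one copy of the links. It is independent of $M$ and cancels every $\kappa_c$. Now count these fields as part of $\Psi$, and apply Theorem~\ref{th:charges} with a third factor $SU(N)$, $N$ odd. At leading order the three potentials add, so their minima combine.
\end{proof}

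The freedom to take large ranks matters because chiral symmetry breaking is best understood at large $N$ and fixed $N_f$~\cite{CW}. The general construction is not economical, however, and separation may require large charges. Alignment depends only on ratios of couplings, but \eqref{eq:V} is reliable only if the products of couplings and charges are small enough. We now give more economical solutions.

\subsection{Hypercharge deconstructions}\label{sec:Y}

Let only hypercharge be deconstructed, into two sites, and let $n_q,\dots,n_e$ count the multiplets on site 1. Conditions (ii) and (iii) hold automatically. Without sterile neutrinos, (i) reads $n_q-2n_u+n_d-n_\ell+n_e=0$. For one family with $n_u=1$, either the whole family is on site 1, or $n_\ell=0$ and exactly two of $n_q,n_d,n_e$ equal one. A single family can therefore be split in exactly three ways:
\begin{equation}
\{q,u^c,d^c\}\,|\,\{\ell,e^c\},\qquad \{u^c,d^c,e^c\}\,|\,\{q,\ell\},\qquad \{q,u^c,e^c\}\,|\,\{d^c,\ell\}.
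\end{equation}
The last separates the $\mathbf{10}$ of $SU(5)$ from the $\bar{\mathbf 5}$. We call it the \emph{ten placement} when all other fermions are on site 0.

In this subsection we use $x=F_1-F_0$ and the symmetric variable $y=(F_0+F_1)/2$. A placement, together with sterile neutrinos of charges $X_\nu x$, has
\begin{equation}
\mu_{\rm color}=\frac\alpha3\,x,\qquad \mu_{\rm weak}=\frac\beta2\,x,\qquad
P=\omega\Big(3xy^2+\frac{x^3}4\Big)+\omega_\nu x^3 ,
\end{equation}
where
\[
\alpha=n_q-2n_u+n_d,\quad \beta=n_q-n_\ell,\quad
\omega=\frac{n_q-32n_u+4n_d-9n_\ell+36n_e}{36},\quad \omega_\nu=\sum X_\nu^3 .
\]
A hyper-quark multiplet with $q_{L,R}=v\pm Ax/2$, where $v=Yy+Ux$, contributes
\begin{equation}\label{eq:single}
\Delta\gamma=dA\,x,\qquad \Delta P=dA\,x\,\big(3v^2+A^2x^2/4\big).
\end{equation}

\begin{proposition}\label{prop}
Consider an anomalous two-site hypercharge placement, with sterile neutrinos if needed to make $\gamma=0$, and let $N\ge3$.
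\begin{itemize}
\item[(a)] There is a completion with $N_f\le7$. For the ten placement without sterile neutrinos, there is none with $N_f\le6$.
\item[(b)] There is a standard completion with $N_f\le8$, built from
\[
C\sim(\mathbf3,\mathbf1)_{-1/3},\quad W\sim(\mathbf1,\mathbf2)_{1/2},\quad E\sim(\mathbf1,\mathbf1)_1,\quad S_{1,2}\sim(\mathbf1,\mathbf1)_0 ,
\]
with all $A_i=O(1/N)$. Every minimum of $V$ has exactly the SM gauge algebra if
\begin{equation}\label{eq:cond}
g_X^2\sum_iA_i^2<2\lambda_* .
\end{equation}
Here $g_X^2=|x|^2$, which is $g_0^2+g_1^2$ without kinetic mixing, and $\lambda_*$ is the least value of the right-hand side of \eqref{eq:SMcas} between different SM representations.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Use the two axial pairs of Step 2. If one of them has $a=0$, replace it by a singlet pair with $a\neq0$. Before the terms in $v,v'$ are included, the remaining cubic has the form $x\,(y\ell+x\ell')$, with $\ell,\ell'$ linear. By \eqref{eq:pair}, each pair contributes $x$ times an arbitrary product of two linear forms. The two pairs therefore cancel it.

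For the ten placement, $\alpha=-1$, $\beta=1$ and $\omega=5/36$. Suppose $N_f\le6$, and discard the multiplets with $A=0$. Since $\sum dA=0$, at least two remain, so each has $d\le5$. One must be colored and one must be weakly charged. This leaves a color triplet or antitriplet $C$, with $NA_C=1/3$, together with either a weak triplet, or a doublet and at most one singlet. A weak triplet has index 4 and needs $NA=-1/8$, which violates $\sum dA=0$. A doublet $W$ needs $NA_W=-1/2$, and $\sum dA=0$ then excludes the singlet. By \eqref{eq:single}, cancellation of $P$ now requires
\begin{equation}
3\,(v_W^2-v_C^2)=\frac5{36}\Big[3y^2+\frac14\Big(1-\frac1{N^2}\Big)x^2\Big].
\end{equation}
The right-hand side is positive definite, whereas the left-hand side vanishes on a line. This is a contradiction.

(b) Set $U_C=U_W=U_E=0$, which removes the $x^2y$ term. The two mixed non-abelian anomalies and the $xy^2$ term cancel for
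\begin{equation}
A_C=-\frac{\alpha}{3N},\qquad A_W=-\frac{\beta}{2N},\qquad
A_E=\frac1N\Big(\frac\alpha9+\frac\beta4-\omega\Big)=\frac{n_q+2n_u-3n_e}{3N}.
\end{equation}
We drop any of these multiplets that has $A=0$. The condition $\Delta\gamma=0$ reads $A_1+A_2=\delta$, with $\delta=-3A_C-2A_W-A_E$. If $\delta\ne0$, take $A_1=4\delta/3$ and $b=1/2$. If $\delta=0$, take $A_1=1/(6N)$ and $b=1$. In both cases $A_2=-b^2A_1$. The $x^3$ term cancels if
\begin{equation}\label{eq:last}
3A_1\,(bU_2-U_1)(bU_2+U_1)=\frac{\omega/4+\omega_\nu}{N}+\frac14\sum_id_iA_i^3 .
\end{equation}
This is solved by any rational factorization of the right-hand side.

For the vacuum, note that $\lambda_{ii}=g_X^2A_i^2$. If the cycle $S_1\to S_2\to S_1$ has negative excess, exchange the labels of the two right-handed neutral fields. This makes that excess positive and lowers $\sum_i\lambda_{ii}$. Every other cycle has at least two steps between different SM representations, so its excess is at least $2\lambda_*-\sum_i\lambda_{ii}>0$. By Lemma~\ref{lem:align}, a minimum can mix only $S_1$ with $S_2$, and its other blocks are phases. It therefore preserves $H$. It cannot preserve the second $U(1)$, since the hyper-quarks would then be vector-like under $G$ and could not cancel any anomaly.
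\end{proof}

For the ten placement $A_E=\delta=0$, so the construction in (b) attains the minimum $N_f=7$. Equation \eqref{eq:last} becomes $U_2^2-U_1^2=\frac5{72}(1-N^{-2})$. We solve it with $U_2-U_1=(N+1)/(6N)$ and $U_2+U_1=5(N-1)/(12N)$. The resulting charges are given in Table~\ref{tab:ten}. No elementary fermion is added, and no hyper-quark has a site charge larger than $1/3$ in modulus.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|c|c|}
\hline
Field & SM representation & $Y_1(\zeta_L)$ & $Y_1(\zeta_R)$ & $18\,Y_1$ for $N=3$\\
\hline\hline
$C$ & $(\mathbf3,\mathbf1)_{-1/3}$ & $-\frac{N-1}{6N}$ & $-\frac{N+1}{6N}$ & $-2,\ -4$\\
$W$ & $(\mathbf1,\mathbf2)_{1/2}$ & $\frac{N-1}{4N}$ & $\frac{N+1}{4N}$ & $3,\ 6$\\
$S_1$ & $(\mathbf1,\mathbf1)_0$ & $\frac{3N-5}{24N}$ & $\frac{3N-9}{24N}$ & $1,\ 0$\\
$S_2$ & $(\mathbf1,\mathbf1)_0$ & $\frac{7N-5}{24N}$ & $\frac{7N-1}{24N}$ & $4,\ 5$\\
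\hline
\end{tabular}
\caption{Minimal completion of the ten placement. All fields are $SU(N)$ fundamentals, and $Y_0=Y-Y_1$. The fields $q_3,u^c_3,e^c_3$ are on site 1 and all other SM fermions are on site 0.}
\label{tab:ten}
\end{table}

As a check, take $N=3$ and charges in units of $1/18$. The SM contributions to the $SU(3)^2Y_1$, $SU(2)^2Y_1$ and $Y_1^3$ anomalies are $-6$, $9$ and $810$. The hyper-quarks contribute $3(-2+4)=6$, $3(3-6)=-9$ and $3(168-378+1-61)=-810$.

In this model $\sum A_i^2=5/(12N^2)$, and $\lambda_*\geq\frac34g_2^2$ for the measured couplings. Condition \eqref{eq:cond} therefore holds for
\begin{equation}
g_X^2<\tfrac{18}5N^2g_2^2 .
\end{equation}
Already for $N=3$ this allows $g_X$ up to about $3.6$.

The gauge interactions have the flavor symmetry $U(2)_q\times U(2)_u\times U(2)_e\times U(3)_d\times U(3)_\ell$. With the Higgs on site 1, the only renormalizable Yukawa coupling is that of the top quark. The lepton doublets are universal, so the symmetry imposes no hierarchy on the Weinberg operator, which is the feature advocated in~\cite{U2}. For $N\equiv3$ modulo $4$, every $Y_1$ charge is a multiple of $1/(6N)$, the charge of the $S_1$ condensate. No residual discrete gauge symmetry then forbids the remaining Yukawa couplings or the decay of the hyper-hadrons. Two neutral Goldstone bosons are left uneaten. They can be given mass by higher-dimensional operators with the gauge-invariant chiral forms $\Sigma_{11}\Sigma_{22}$ and $\Sigma_{22}^2\,{\rm Tr}\,\Sigma_{CC}$.

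\section{Conclusions}\label{sec:concl}

We have determined which deconstructions of the SM gauge group can be completed by a QCD-like sector, including the abelian and multiple-factor cases left open in~\cite{FML}. A pair of hyper-flavors with opposite axial charges contributes a freely adjustable product of three linear forms to the anomaly polynomial. Together with the known non-abelian links, such pairs cancel everything except a gravitational anomaly and two congruence classes. A sterile neutrino removes the first obstruction, and hyper-color factors of coprime degrees remove the others. Anomaly cancellation therefore excludes no placement of the SM fermions, even if one forbids new charged elementary fermions and exotic fractional charges.

The necessary conditions apply to hyper-quarks in the fundamental representation. With several representations of one hyper-color factor, the gravitational and hyper-color anomalies are no longer proportional, and the classification would change. The vacuum results hold at leading order in the gauge couplings, and parallel non-abelian links need a small additional interaction to select among degenerate minima.

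We have not constructed the extended hyper-color sector that must generate the light Yukawa couplings and the masses of the neutral Goldstone bosons, nor have we studied the experimental bounds. The model of Table~\ref{tab:ten}, which has small charges and the least possible number of flavors, is a natural place to begin.

\end{document}
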